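\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\AGM}{\operatorname{AGM}}
\newcommand{\Res}{\operatorname*{Res}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Note}[Thm]{Note}
\numberwithin{equation}{section}

\begin{document}

\title{Landen transformations without square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33; Secondary 14K25, 68Q25}

\begin{abstract}
The classical methods for $\pi$ and for the arithmetic-geometric mean need of the order of $\log^2 N$ additions, multiplications and divisions to produce $N$ digits. We show that $O(\log N\log\log N)$ suffice, with no radicals and no stored constants. The same bound holds for the integral of any algebraic function of one variable, with the coefficients of the integrand as inputs. It is optimal up to the factor $\log\log N$.
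\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Gauss evaluated the complete elliptic integral
\begin{equation}\label{gauss}
\int_0^{\pi/2}\frac{d\varphi}{\sqrt{a^2\cos^2\varphi+b^2\sin^2\varphi}}=\frac{\pi}{2\AGM(a,b)}
\end{equation}
by iterating the Landen transformation $(a,b)\mapsto((a+b)/2,\sqrt{ab})$. In 1976 Brent \cite{brent} and Salamin \cite{salamin} used this iteration to obtain $N$ digits of $\pi$ in $O(\log N)$ steps, and Brent did the same for the logarithm. Each step contains a square root. If only the four arithmetic operations are admitted, each root costs $O(\log N)$ steps of Newton's method, and the total is $O(\log^2N)$. The exponential, found by inverting the logarithm, costs $O(\log^3N)$. These are the bounds for \emph{rational complexity} in the survey of J.~and P.~Borwein \cite{bb}. The lower bound is of order $\log N$. As far as we know, no bound $o(\log^2N)$ has been published for $\pi$ or for the arithmetic-geometric mean.

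Manna and Moll \cite{mm}, extending \cite{boros,hubbard}, found Landen transformations that involve no radicals at all. Theirs act on the coefficients of a rational function integrated over $\R$, and the iterates lead to the value of the integral divided by $\pi$. They left open the case of a general rational function on a half-line. For curves of higher genus there are the algorithms of Richelot and Humbert \cite{bost}, an analogue in genus $3$ \cite{lehavi}, and methods based on the duplication of theta functions \cite{dupont,labrande,ek}. All of these extract roots at every step.

We show here that the roots can be removed at the price of a factor $\log\log N$, and that this can be done for the integral of an arbitrary algebraic function.

\begin{Definition}
A \emph{program} with inputs $t=(t_1,\dots,t_d)$ is a finite list of \emph{steps}. Each step adds, subtracts, multiplies or divides two quantities chosen among the inputs, the constants $1$ and $\ii=\sqrt{-1}$, and the results of earlier steps.

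A function $f$, holomorphic at $t^0\in\C^d$, is \emph{fast} at $t^0$ if there is a neighborhood $U$ of $t^0$ with the following property. For every large $N$, some program with $O(\log N\log\log N)$ steps never divides by zero on $U$ and has an output within $2^{-N}$ of $f(t)$ for all $t\in U$. The case $d=0$ defines fast numbers.
\end{Definition}

Thus a program contains no tests, no rounding and no table of constants. For real data the constant $\ii$ is removed by separating real and imaginary parts.

\begin{Thm}\label{main}
Let $\mathcal C\to T$ be a smooth projective family of connected curves over a smooth variety. Let $\omega$ be a relative differential whose poles lie along finitely many disjoint sections, and let $P_0,P_1$ be sections that avoid the poles; they may coincide. Let $t=(t_1,\dots,t_d)$ be regular functions on $T$ that form local coordinates at a point $t^0\in T(\C)$. Assume that all of these are defined over $\Qb$. Then every branch of
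\[
I(t)=\int_{P_0(t)}^{P_1(t)}\omega
\]
is fast at $t^0$.
\end{Thm}

In concrete terms, consider a convergent integral $\int R(x,y,t)\,dx$, where $F(x,y,t)=0$, the functions $R$ and $F$ are rational over $\Qb$, and the path is closed or has endpoints algebraic in $t$. The theorem applies at all $t^0$ outside a proper algebraic subset. With $d=0$ it applies to every single integral with algebraic data. The genus is arbitrary, the curve may vary with the inputs, and integrals of all three kinds are included, complete or not.

\begin{Cor}\label{cor}
The numbers $\pi$, $\log 2$, $e^{\pi}$ and $\Gamma(r)$, for rational $r>0$, are fast. So are the function $\AGM(1,x)$, for $0<x<1$, and the elliptic integrals $K(k)$ and $E(k)$, for $0<k<1$.
\end{Cor}

Unless $I$ is a rational function over $\Q(\ii)$, at least $\log_2N-O(1)$ steps are needed for infinitely many $N$ (Proposition \ref{lower}). For the exponential, and hence for all elementary functions, we obtain the weaker bound $O(\log^2N/\log\log N)$.

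The square root in a Landen transformation serves only to find the next modulus. It is not needed if a suitable point of order $8$ is known, and one point of order $2^n$ supplies such points for about $n$ consecutive transformations. The problem is to obtain a point of high order without extracting $n$ roots. There are two cases.

\medskip
\noindent{\bf Case 1}: the curve is ours to choose. On the curve $\C^*/q^{\Z}$ the required point is a root of $q$, and we simply choose $q$ to be a high power of a rational number. This leads to $\pi$, to the logarithm, and to roots of large order.

\medskip
\noindent{\bf Case 2}: the curve is given. We pass from points of order $2^m$ to points of order $2^{2m}$ with a bounded number of roots of order $2^m$. So $O(\log n)$ roots replace the usual $n$, and Case 1 provides them.

\medskip

Several ingredients come from isogeny-based cryptography. The recursion in Lemma \ref{triangle} is that of De Feo, Jao and Pl\^ut \cite{djp}. Points of order $8$ are used to avoid square roots in theta coordinates in \cite{robert1}. The description of the fibers of an isogeny by radicals is Kummer theory, used algorithmically in \cite{cdv,robert2}, and the radicands are computed as in Miller \cite{miller}. On the analytic side, the duplication formulas are those behind Borchardt's mean \cite{dupont,labrande}, and the ascent from a value of $q$ where the series are short is used, with square roots, by Elkies and Kieffer \cite{ek}.

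Section \ref{sec-example} treats the example of $\pi$ and proves two lemmas used throughout. Section \ref{sec-fast} contains the elementary properties of fast functions, and Section \ref{sec-theta} the identities for theta functions. The points of high order are constructed in Section \ref{sec-division} and used in Section \ref{sec-chain}. Theorem \ref{main} is proved in Section \ref{sec-reduction}. Section \ref{sec-examples} contains examples.

\section{An example}\label{sec-example}

We start with the computation of $\pi$. For $0<q<1$ and $x\in\C^*$ put
\[
a(x,q)=\sum_{k\text{ even}}q^{k^2}x^k,\qquad b(x,q)=\sum_{k\text{ odd}}q^{k^2}x^k,\qquad \vartheta=a+b,
\]
and let $\alpha(q)=a(1,q)$, $\beta(q)=b(1,q)$. The substitution $(k,l)\mapsto(k+l,k-l)$ in a product of two series gives
\begin{gather}
a(x,q)=\frac{(a^2+b^2)(x,q^2)}{\alpha(q)},\qquad b(x,q)=\frac{(2ab)(x,q^2)}{\beta(q)},\label{up}\\
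(a\pm b)(x^2,q^2)=\frac{(a^2\pm b^2)(x,q)}{(\alpha\pm\beta)(q^2)}.\label{down}
\end{gather}
At $x=1$, formula \eqref{up} expresses $\alpha(q)$ and $\beta(q)$ as square roots. We use $x=q$ instead. The symmetry $k\mapsto-1-k$ shows that $a(q,q)=b(q,q)$. Therefore
\begin{equation}\label{const}
\alpha(q)=(\alpha+\beta)(q^4),\qquad \beta(q)=\alpha(q)\,\frac{2ab}{a^2+b^2}(q,q^2),
\end{equation}
the first formula being immediate from the series.

\begin{Note}
On the quotient $\rho=a/b$, formula \eqref{up} is the map $\rho\mapsto(\beta/\alpha)(\rho^2+1)/2\rho$. Up to the substitution $x=\ii\rho$ and the factor $\beta/\alpha$, this is the map $(x^2-1)/2x$ on which the quadratic transformation in \cite{mm} is based. Compositions of such scaled maps are Zolotarev's functions; see \cite{nf}.
\end{Note}

The first lemma fixes the order in which the formulas are applied.

\begin{Lem}[after \cite{djp}]\label{triangle}
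Let $C_0,\dots,C_m$ and $X_{i,j}$, for $i\ge1$, $j\ge0$, $i+j\le m$, be lists of numbers. Suppose that a bounded number of steps, which may also use data computed beforehand, produce
\begin{itemize}
\item[(a)] $X_{i-1,j}$ from $X_{i,j}$ and $C_j$, for $i\ge2$;
\item[(b)] $X_{i-1,j+1}$ from $X_{i,j}$, $C_j$ and $C_{j+1}$, for $i\ge2$;
\item[(c)] $C_{j+1}$ from $X_{1,j}$ and $C_j$.
\end{itemize}
Then $O(m\log m)$ steps produce $C_1,\dots,C_m$ from $C_0$ and $X_{m,0}$.
\end{Lem}

\begin{proof}
Call task $(i,j)$ the computation of $C_{j+1},\dots,C_{j+i}$ from $C_j$ and $X_{i,j}$. For $i=1$ this is (c). Otherwise let $k=\lfloor i/2\rfloor$. Apply (a) $i-k$ times to obtain $X_{k,j}$, and perform task $(k,j)$. Then apply (b) $k$ times to $X_{i,j}$ to obtain $X_{i-k,j+k}$, and perform task $(i-k,j+k)$. The cost satisfies $S(i)\le S(k)+S(i-k)+O(i)$.
\end{proof}

The second lemma controls errors. It is convenient to allow, temporarily, \emph{root steps} $x\mapsto x^{1/M}$, where $M$ is a power of $2$ and the principal value is taken. A run of a program is \emph{$B$-bounded}, for $B\ge2$, if all inputs and results have modulus at most $B$, all divisors have modulus at least $1/B$, and all radicands satisfy $|x-1|\le1/4$.

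\begin{Lem}\label{errors}
Repeat a $B$-bounded run of $S$ steps with an error of at most $\varepsilon\le B^{-5S-2}$ in each input and in each root step. Then no division by zero occurs, all radicands satisfy $|x-1|\le1/2$, and each result changes by at most $B^{5S}\varepsilon$.
\end{Lem}

\begin{proof}
Suppose that the errors so far are at most $\delta$, with $\varepsilon\le\delta\le B^{-2}$. The next error is at most $2\delta$ for a sum or difference, $(2B+1)\delta$ for a product, $4B^3\delta$ for a quotient, and $2\delta+\varepsilon$ for a root. Each is at most $B^5\delta$.
\end{proof}

\begin{Prop}\label{pi}
Let $L=2^\ell$ be large. There is a program with $O(\ell\log\ell)$ steps that gives $\pi$ within $2^{-L/2}$. Once it has been run, $O(\ell)$ further steps give $\log x$ or $x^{1/M}$ within $2^{-L/2}$, for any $x$ with $|x-1|\le1/2$ and any power of two $M\le L$.
\end{Prop}

\begin{proof}
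Put $y=1+L^{-2}$ and $q=y^{-L}=e^{-h}$, so that $1/(2L)\le h\le1/L$. Let $m=2\ell$ and $q_j=q^{2^{m-j}}$ for $-1\le j\le m$. These are rational numbers, computed exactly in $O(\ell)$ steps. Note that $q_m=q$ and $e^{-L}\le q_0\le e^{-L/2}$. We will use Poisson's formula
\begin{equation}\label{poisson}
\vartheta(e^u,e^{-s})=\sqrt{\pi/s}\,\sum_{k\in\Z}e^{(u+2\pi\ii k)^2/4s},\qquad s>0.
\end{equation}

\smallskip
\noindent\emph{The chain.} Let $C_j$ consist of the values of $\alpha,\beta$ at $q_j$ and at $q_{j-1}$, and let $X_{i,j}=(a,b)(q_{i+j},q_j)$. The hypotheses of Lemma \ref{triangle} hold: (a) is \eqref{down} followed by \eqref{up}, (b) is \eqref{up}, and (c) is \eqref{const}. So all the $C_j$ follow from $C_0$ and $X_{m,0}$ in $O(\ell\log\ell)$ steps. After that, for any $x=e^u$ with $|u|\le2$, we obtain $\vartheta(x,q)$ from $(a,b)(x,q_0)$ by $m$ applications of \eqref{up}.

\smallskip
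\noindent\emph{The errors.} This run is $B$-bounded with $B=e^{O(L)}$. Indeed, each value of $a$ or $b$ that occurs is bounded by $\sum q^{k^2-|k|}$ or by $\sum q^{k^2}e^{2|k|}$, and both sums are $e^{O(L)}$. Among the divisors, $\alpha$, $\alpha+\beta$ and the sum $a^2+b^2$ in \eqref{const} are at least $1$, and $\beta(q_j)\ge e^{-2L}$. Finally $(\alpha-\beta)(q_j)\ge e^{-O(L)}$, by \eqref{poisson} with $u=\pi\ii$ and $h\le s\le2L$.

The initial data $C_0$, $X_{m,0}$ and $(a,b)(x,q_0)$ are series in $q_0$. Their partial sums over $|k|\le\ell$ cost $O(\ell)$ steps and have error at most $e^{-L\ell^2/4}$. Lemma \ref{errors} multiplies this error by $e^{O(L\ell\log\ell)}$. Hence the computed value $\tilde\vartheta(x)$ is within $e^{-L\ell^2/8}$ of $\vartheta(x,q)$.

For $|u|\le2$, the ratio of the term $k$ to the term $0$ in \eqref{poisson} has modulus at most $e^{-\pi(\pi-2)k^2/h}\le e^{-3Lk^2}$. Also $|e^{u^2/4h}|\ge e^{-2L}$. It follows that
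\[
\tilde\vartheta(e^u)=\sqrt{\pi/h}\;e^{u^2/4h}\bigl(1+O(e^{-3L})\bigr).
\]
Consequently, for $|\log x|\le1$ and $|\log w|\le1$,
\begin{equation}\label{G}
G(x,w):=\frac{\tilde\vartheta(xw)}{\tilde\vartheta(x/w)}=\exp\Bigl(\frac{\log x\,\log w}{h}\Bigr)\bigl(1+O(e^{-3L})\bigr).
\end{equation}

\smallskip
\noindent\emph{The outputs.} The choice $w=y^{L/M}$ has $\log w=h/M$, so $G(x,w)$ approximates $x^{1/M}$. Now take $w=1+\varepsilon$ with $\varepsilon=2^{-L}$. Since $e^{-3L}\le\varepsilon^3$, formula \eqref{G} gives
\[
\tilde h:=\frac{\varepsilon^2}{G(w,w)-1}=h\,(1+O(\varepsilon)).
\]
Then
\[
\tilde h\,\tilde\vartheta(1)^2=\pi+O(\varepsilon),\qquad \tilde h\,\frac{G(x,w)-1}{\varepsilon}=\log x+O(L\varepsilon).\qedhere
\]
\end{proof}

\section{A class of functions}\label{sec-fast}

A holomorphic germ is called \emph{algebraic} if it is algebraic over $\Q(t_1,\dots,t_d)$. Algebraic numbers are included.

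\begin{Prop}\label{closure}
\begin{itemize}
\item[(1)] Compositions of fast functions are fast. In particular, so are sums, products, and quotients with nonzero denominator.
\item[(2)] Partial derivatives of fast functions are fast.
\item[(3)] An algebraic germ can be approximated within $2^{-N}$, on a fixed neighborhood, in $O(\log N)$ steps.
\item[(4)] The number $\pi$ and every branch of $\log x$, for $x\ne0$, are fast.
\end{itemize}
\end{Prop}

\begin{proof}
Part (1) holds because holomorphic functions are locally Lipschitz. For (2), form a difference quotient with increment $2^{-N}$ from values correct to $2^{-2N}$. The increment costs $O(\log N)$ steps and the error is $O(2^{-N})$.

For (3), let $Y$ be the normalization of the Zariski closure over $\Q$ of the graph of $f$. The graph is a smooth local branch of this closure, so $Y\to\mathbb A^d$ is \'etale at the corresponding point. By the local structure of \'etale maps, $f(t)=R(t,y(t))$, where $y(t)$ is a simple root of a polynomial in $\Q[t,y]$ and $R\in\Q(t,y)$ is regular at $(t^0,y(t^0))$. Start Newton's method at a fixed element of $\Q(\ii)$ close to $y(t^0)$. It converges quadratically, uniformly for $t$ near $t^0$.

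Part (4) follows from Proposition \ref{pi} and the identity $\log x=k\log(x^{1/k})$. For large $k$ the algebraic germ $x^{1/k}$ is close to $1$.
\end{proof}

The lower bound is a count of degrees and heights.

\begin{Prop}\label{lower}
Suppose $f\notin\Q(\ii)(t)$. If programs with $S_N$ steps approximate $f$ within $2^{-N}$ on a fixed open set, then $S_N\ge\log_2N-O(1)$ for infinitely many $N$.
\end{Prop}

\begin{proof}
By induction, the result of step $S$ is a quotient of two polynomials over $\Z[\ii]$, each of degree at most $2^S$ and with coefficients whose moduli add up to at most $2^{2^S-1}$. The outputs $f_N$ and $f_{N+1}$ differ for infinitely many $N$. For such an $N$ put $S=\max(S_N,S_{N+1})$, and fix a polydisc of radius $r\le1$ in the open set. The numerator of $f_N-f_{N+1}$ has a coefficient of top degree and of modulus at least $1$. By Cauchy's inequality, its maximum on the polydisc is at least $r^{2^{S+1}}$. The denominator is $e^{O(2^S)}$ there. Hence $2^{1-N}\ge e^{-O(2^S)}$.
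\end{proof}

\section{A family of theta functions}\label{sec-theta}

Fix $g\ge1$. For $z\in\C^g$, for $\tau$ in the Siegel half-space, and for $a,b\in\Q^g$, let
\[
\theta[a,b](z,\tau)=\sum_{k\in\Z^g+a}e^{\pi\ii k\tr\tau k+2\pi\ii k\tr(z+b)},\qquad\theta=\theta[0,0].
\]
We omit $\tau$ when it is fixed. The function $\theta$ is even, has periods $\Z^g$, and satisfies
\begin{equation}\label{quasi}
\theta(z+\tau k)=e^{-\pi\ii k\tr\tau k-2\pi\ii k\tr z}\,\theta(z),\qquad k\in\Z^g.
\end{equation}

Let $\A\to\mathcal S$ be the universal principally polarized abelian variety of dimension $g$ with level $8$ structure. Write $[z,\tau]$, or $[z]$, for the point of $\A$ given by $z\in\C^g/(\Z^g+\tau\Z^g)$. We use the following classical facts; see \cite{mumford1,mumford3}.

\begin{itemize}
\item[(A1)] The variety $\A$ is smooth and quasi-projective over $\Qb$, and the map $(z,\tau)\mapsto[z,\tau]$ is locally biholomorphic. The group law, the sections of order $2$ and the isogeny correspondences are defined over $\Qb$.
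\item[(A2)] By the theorem of the cube,
\[
D(z,w)=\frac{\theta(z+2w)\,\theta(z)\,\theta(w)^2}{\theta(z+w)^2\,\theta(2w)\,\theta(0)}
\]
is a rational function on $\A\times_{\mathcal S}\A$, defined over $\Qb$.
\item[(A3)] The quotients $\theta[a,b]/\theta$ are algebraic over $\Qb(\A)$.
\end{itemize}

Let $\E=\{0,\frac12\}^g$. For $a,c\in\E$ put $\chi(a,c)=(-1)^{4a\tr c}$ and
\begin{align*}
\Theta_a(z,\tau)&=\theta[a,0](2z,2\tau),\\
Q_c(z,\tau)&=2^{-g}\sum_{b\in\E}\theta(z+b+c,\tau)\,\theta(z+b,\tau),\\
H_a(z,\tau)&=2^{-g}\sum_{b\in\E}\chi(a,b)\,\theta(z+b,\tau)^2.
\end{align*}

\begin{Lem}
We have $H_a(z,\tau)=\Theta_a(z,\tau)\Theta_a(0,\tau)$, and
\begin{align}
\theta(2z+c,2\tau)\,\theta(c,2\tau)&=Q_c(z,\tau),\label{landen}\\
\theta(2z+c,\tau)\,\theta(c,\tau)&=\sum_{a\in\E}\chi(a,c)\,\frac{H_a(z,\tau)^2}{H_a(0,\tau)}.\label{double}
\end{align}
\end{Lem}

\begin{proof}
In the double series for $Q_c$, the average over $b$ retains the indices $k\equiv l \bmod 2$. Writing them as $k=r+s$, $l=r-s$ gives \eqref{landen}. The same substitution, with $r,s$ in a common coset $\Z^g+a$, gives
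\[
\theta(x+y)\,\theta(x-y)=\sum_{a\in\E}\Theta_a(x)\,\Theta_a(y).
\]
Moreover $\Theta_a(x+b)=\chi(a,b)\Theta_a(x)$. The choice $(x,y)=(z+b,0)$ yields the formula for $H_a$, and $(x,y)=(z+c,z)$ then yields \eqref{double}.
\end{proof}

It will be enough to work near one convenient point. Choose a real positive definite matrix $Y$ whose entries $Y_{kl}$, $k\le l$, are linearly independent over $\Q$, and which is so large that $\sum_{k\ne0}e^{-\pi k\tr Yk}<1/100$. Put $\tau_*=\ii Y$.

\begin{Lem}\label{size}
On a neighborhood of $(0,\tau_*)$, the following hold uniformly for $j\ge0$, $x\in\R^g$ and $a\in\E$:
\begin{equation}\label{near}
|\theta(2^jz+x,2^j\tau)-1|\le100^{-2^j},\qquad |H_a(0,2^j\tau)|\ge e^{-O(2^j)}.
\end{equation}
\end{Lem}

\begin{proof}
Near $(0,\tau_*)$, the moduli of the nonconstant terms of $\theta(z,\tau)$ add up to at most $1/100$. Passing to $(2^jz+x,2^j\tau)$ raises each modulus to the power $2^j$. This proves the first bound, and also the second for $a=0$.

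For $a\ne0$, the choice of $Y$ ensures that $k\tr Yk$ attains its minimum on $\Z^g+a$ at a single pair $\pm k_a$. This persists, with a uniform gap, when $Y$ is replaced by $\operatorname{Im}\tau$ for $\tau$ near $\tau_*$. The two corresponding terms of $\Theta_a(0,2^j\tau)$ are equal, and they dominate the series for all $j\ge j_1$, say. For the finitely many $j<j_1$, use continuity and the fact that $\Theta_a(0,2^j\tau_*)$ is a sum of positive terms.
\end{proof}

\section{The division of the periods}\label{sec-division}

In this section $(z,\tau)$ lies in a small neighborhood of $(0,\tau_*)$. It will be shrunk finitely many times. Let $\mathcal B$ be the set of the $2g$ basic periods $e_k$ and $\tau e_k$. Put $\lambda^*(z)=0$ if $\lambda=e_k$, and $\lambda^*(z)=z_k$ if $\lambda=\tau e_k$. For $0\le s\le1$ define
\[
\kappa_\lambda(s,z)=e^{2\pi\ii s\lambda^*(z)}\,\frac{\theta(z+s\lambda)\,\theta(0)}{\theta(z)\,\theta(s\lambda)}.
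\]
At $\tau_*$ we have $\theta(s\lambda)\ne0$, by \eqref{near} if $\lambda=e_k$ and by positivity if $\lambda=\tau_*e_k$. Since $\kappa_\lambda=1$ when $s=0$ or $z=0$, it follows that
\begin{equation}\label{logk}
\log\kappa_\lambda(s,z)=O(s|z|).
\end{equation}
The definitions and \eqref{quasi} give $\kappa_\lambda(1,z)=1$ and
\begin{equation}\label{kappa}
\kappa_\lambda(2s,z)=\kappa_\lambda(s,z)^2D(z,s\lambda),\qquad
\kappa_\lambda(s,2z)=\kappa_\lambda(s,z)^2D(s\lambda,z).
\end{equation}

Consider the origin, the points of order $2$ and the points $[2^{-i}\lambda]$, $i\ge1$, in the fiber over $\tau_*$. They form a countable compact set. In a projective embedding of $\A$, the hyperplanes that miss this set form a nonempty open set, so one of them is defined over $\Qb$. We use the affine coordinates on its complement. To compute a point means to compute these coordinates.

A rational function on a smooth variety is regular wherever it is holomorphic. Near such a point it is a quotient of two polynomials in the coordinates, with coefficients in $\Qb$ and with nonzero denominator. The functions $D(z,w)$ and $D(w,z)$ are holomorphic and equal to $1$ at $z=0$, for $w=0$ and for $w=2^{-i}\lambda$. By compactness, a finite list of such quotients computes
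\[
D(z,2^{-i}\lambda)\quad\text{and}\quad D(2^{-i}\lambda,z),\qquad i\ge1,
\]
from $[z]$ and $[2^{-i}\lambda]$, with all denominators bounded away from $0$. The formula to be used depends only on $i$ and $\lambda$. The finitely many algebraic coefficients in these and later formulas are regarded as inputs.

\begin{Lem}\label{half}
The coordinates of $[z/2]$ are fixed polynomials in the numbers $\kappa_\lambda(\frac12,z)$, $\lambda\in\mathcal B$, whose coefficients are rational functions of $[z]$ over $\Qb$, regular at $[0,\tau_*]$.
\end{Lem}

\begin{proof}
By \eqref{kappa},
\[
\phi_\lambda(w):=\kappa_\lambda(\tfrac12,2w)=\frac{D(\lambda/2,w)}{D(w,\lambda/2)}
\]
is a rational function on $\A$, equal to $1$ at the origin. Let $\mu\in\mathcal B$. By \eqref{quasi}, the translation $w\mapsto w+\mu/2$ multiplies $\phi_\lambda$ by $-1$ if $\{\lambda,\mu\}=\{e_k,\tau e_k\}$ for some $k$, and fixes it otherwise. So the products $\phi_J=\prod_{\lambda\in J}\phi_\lambda$, for $J\subset\mathcal B$, realize all the characters of the group of points of order dividing $2$.

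A coordinate function $f$ is regular at all these points. Decompose it under the group as $f=\sum_Jf_J$, where $f_J$ has the character of $\phi_J$. Then $f_J/\phi_J$ is invariant, so it is a rational function of $[2w]$. It is regular at the origin. Now put $w=z/2$.
\end{proof}

\begin{Prop}\label{torsion}
There is a fixed finite list of algebraic functions of $[0,\tau]$, holomorphic at $\tau_*$, with the following property. For every $n$, a program with these inputs computes all the points $[2^{-i}\lambda]$, for $1\le i\le n$ and $\lambda\in\mathcal B$, in $O(n\log n)$ steps. Among these steps, $O(\log n)$ are root steps, of order at most $2^n$. The run is $B$-bounded, with $B$ independent of $n$ and of $\tau$ near $\tau_*$.
\end{Prop}

\begin{proof}
The inputs are the algebraic coefficients mentioned above and the points with $i\le m_0$, where $m_0$ is a large constant. Suppose that the points with $i\le m$ are known, for some $m\ge m_0$. Fix $\mu\in\mathcal B$ and let $z=2^{-m}\mu$, which is small. We compute $[2^{-j}z]$ for all $j\le m$.

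For $\lambda\in\mathcal B$ and $0\le i\le m$ put
\[
R_i=\kappa_\lambda(2^{-i},z)\,\kappa_\lambda(2^{-m},z)^{-2^{m-i}}.
\]
Then $R_m=1$, and \eqref{kappa} gives $R_{i-1}=R_i^2\,D(z,2^{-i}\lambda)$. Thus $O(m)$ steps produce $R_0=\kappa_\lambda(2^{-m},z)^{-2^m}$. By \eqref{logk}, each $R_i$ is $1+O(|z|)$, and $\kappa_\lambda(2^{-m},z)$ is the \emph{principal} root of order $2^m$ of $1/R_0$. One root step computes it.

Now apply Lemma \ref{triangle} with
\[
C_j=[2^{-j}z],\qquad X_{i,j}=\bigl(\kappa_\lambda(2^{-i},2^{-j}z)\bigr)_{\lambda\in\mathcal B}.
\]
We have just found $X_{m,0}$. Operation (a) is the first formula in \eqref{kappa}. Operation (b) is the quotient of the two formulas,
\[
\kappa_\lambda(2s,w)=\kappa_\lambda(s,2w)\,\frac{D(w,s\lambda)}{D(s\lambda,w)},\qquad s=2^{-i},\quad w=2^{-j-1}z.
\]
Operation (c) is Lemma \ref{half}. All the values of $\kappa_\lambda$ and $D$ that occur are close to $1$, so the run is $B$-bounded for a fixed $B$.

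Doing this for each $\mu$, we pass from $m$ to $2m$ in $O(m\log m)$ steps, of which $4g^2$ are root steps. The result follows by summing over $m=m_0,2m_0,4m_0,\dots$, with $m<n$.
\end{proof}

\section{The chain of Landen transformations}\label{sec-chain}

We now compute $\theta(z,\tau)$ from the point $[z,\tau]$. A function of $(z,\tau)$ will be called fast if it is a fast function of local coordinates on $\A$ that are defined over $\Qb$. By Proposition \ref{closure}, the choice of such coordinates does not matter.

\begin{Prop}\label{local}
The function $\theta$ is fast at every point of a neighborhood $U$ of $(0,\tau_*)$.
\end{Prop}

\begin{proof}
Let $n$ be large. We first describe a program with root steps. Write $\tau_j=2^j\tau$ and
\[
v(z,\tau)=\bigl(v_b(z,\tau)\bigr)_{b\in\E},\qquad v_b(z,\tau)=\frac{\theta(z+b,\tau)}{\theta(z,\tau)}.
\]
The inputs are those of Proposition \ref{torsion}, together with $v(0,\tau)$ and $v(z,\tau)$. By (A1) and (A3) they are algebraic functions of $[z,\tau]$.

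\smallskip
\noindent\emph{The moduli.} We apply Lemma \ref{triangle} with $m=n$ and
\[
C_j=v(0,\tau_j),\qquad X_{i,j}=\bigl(v(2^{-i-1}c,\tau_j)\bigr)_{c\in\E}.
\]
To find $X_{n,0}$, compute the points $[2^{-n-3}e_k]$ by Proposition \ref{torsion}. Their sums give the points $[w]$ with $w=2^{-n-2}c$. Since $2b$ is a period of $\theta$, the definition of $D$ gives
\[
v_b(2w,\tau)=v_b(0,\tau)\,\frac{D(b,w)}{D(w,b)}.
\]
The last quotient is a rational function of $[w]$ that is regular at the origin, and so $X_{n,0}$ is known.

For operation (a), divide \eqref{double} by the same identity with $c=0$. This expresses $v_c(2w,\tau_j)v_c(0,\tau_j)$ as a rational function of $v(w,\tau_j)$ and $v(0,\tau_j)$. In the same way, \eqref{landen} gives
\begin{equation}\label{push}
v_c(2w,\tau_{j+1})\,v_c(0,\tau_{j+1})=\frac{Q_c(w,\tau_j)}{Q_0(w,\tau_j)},
\end{equation}
whose right side is a rational function of $v(w,\tau_j)$. This is operation (b). For (c), put $w=c/4$ in \eqref{push}. Since $3c/2\equiv-c/2\bmod\Z^g$ and $\theta$ is even, $v_c(c/2,\tau_{j+1})=1$. Thus the right side of \eqref{push} is $v_c(0,\tau_{j+1})$ itself.

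We obtain $C_1,\dots,C_n$ in $O(n\log n)$ steps. Then \eqref{push} gives $v(2^jz,\tau_j)$ for all $j\le n$ in $O(n)$ steps. By Lemma \ref{size}, in the operations (a), (b), (c) and \eqref{push} every divisor is close to $1$, except for the numbers $H_a(0,\tau_j)/\theta(0,\tau_j)^2$. These have modulus at least $e^{-O(2^n)}$.

\smallskip
\noindent\emph{The value.} By \eqref{landen}, the known numbers
\[
\rho_j(z):=2^{-g}\sum_{b\in\E}v_b(2^jz,\tau_j)^2
\quad\text{satisfy}\quad
\rho_j(z)=\frac{\theta(2^{j+1}z,\tau_{j+1})\,\theta(0,\tau_{j+1})}{\theta(2^jz,\tau_j)^2}.
\]
The product of the $\rho_j(0)$ for $j<n$ telescopes, and one square root gives the quotient $\theta(0,\tau)/\theta(0,\tau_n)$. Next put
\[
F_j=\frac{\theta(2^jz,\tau_j)}{\theta(0,\tau_j)},\qquad
\sigma_j=\frac{\rho_j(0)}{\rho_j(z)}=\frac{F_j^2}{F_{j+1}},\qquad
G_j=F_j\,F_n^{-2^{j-n}}.
\]
Let $r=\lceil\log_2n\rceil$. The recursion $W_r=1$, $W_{j+1}=W_j^2\sigma_j$ produces $W_j=F_r^{2^{j-r}}/F_j$. By \eqref{near} we have $|\log F_r|\le3\cdot100^{-n}$. Hence all the $W_j$ with $r\le j\le n$ are close to $1$, and $G_r$ is the principal root of order $2^{n-r}$ of $W_n$. Now $r$ square roots, $G_j=(\sigma_jG_{j+1})^{1/2}$, lead to $G_0$. The output is
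\[
G_0\,\frac{\theta(0,\tau)}{\theta(0,\tau_n)}=\theta(z,\tau)+O\bigl(100^{-2^n}\bigr).
\]

\smallskip
\noindent\emph{The removal of the roots.} The program has $S=O(n\log n)$ steps. Of these, $O(\log n)$ are root steps, of order at most $2^{n+3}$. By \eqref{near} and Proposition \ref{torsion}, the run is $B$-bounded with $B=e^{O(2^n)}$, uniformly on a neighborhood that does not depend on $n$.

Take $L=4^n$. Compute the inputs within $2^{-L/2}$ by Proposition \ref{closure}(3), in $O(n)$ steps. Carry out the root steps by Proposition \ref{pi}. This costs $O(n\log n)$ steps once, and $O(n)$ for each root. The total is $O(n\log n)$ ordinary steps. By Lemma \ref{errors}, the output changes by at most
\[
\exp\bigl(O(2^nn\log n)\bigr)\,2^{-4^n/2}.
\]
The final error is therefore less than $2^{-2^n}$ for large $n$. Take $n=\lceil\log_2N\rceil$.
\end{proof}

\begin{Thm}\label{theta}
The function $\theta(z,\tau)$ and the entries of $z$ and $\tau$ are fast at every point $(z^0,\tau^0)$.
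\end{Thm}

\begin{proof}
The matrices $V\tr\tau^0V+Z$, with $V\in GL_g(\Q)$ and $Z$ rational and symmetric, are dense in the Siegel half-space. So we can choose $V$, $Z$ and a power of two $p$ such that, for $(z,\tau)$ near $(z^0,\tau^0)$, both
\[
(z',\tau')=(V\tr z/p,\;V\tr\tau V+Z)
\]
and $(0,\tau')$ lie in $U$. The map $z\mapsto z'$ carries $\Q^g+\tau\Q^g$ onto $\Q^g+\tau'\Q^g$. By (A1), the point $[z',\tau']$ is then an algebraic function of $[z,\tau]$. Hence $\theta(z',\tau')$ and $\theta(0,\tau')$ are fast. By \eqref{near} they do not vanish, so the function
\[
\Phi=\frac{\theta(z,\tau)\,\theta(0,\tau')^{p^2-1}}{\theta(z',\tau')^{p^2}}
=\frac{\theta(z,\tau)}{\theta(pz',\tau')}\cdot\frac{\theta(pz',\tau')\,\theta(0,\tau')^{p^2-1}}{\theta(z',\tau')^{p^2}}
\]
is holomorphic.

We claim that $\Phi$ is algebraic. The second factor is a rational function of $[z',\tau']$. This follows by induction on $\log_2p$ from the identity $D(-w,w)=\theta(w)^4/(\theta(2w)\theta(0)^3)$. As for the first factor,
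\[
\theta(pz',\tau')=\sum_{k\in V\Z^g}\zeta(k)\,e^{\pi\ii k\tr\tau k+2\pi\ii k\tr z},
\]
where $\zeta$ is a periodic function whose values are roots of unity. This is a finite linear combination over $\Qb$ of functions $\theta[a,b](z,\tau)$, so (A3) applies. The claim is proved, and it shows that $\theta(z,\tau)$ is fast.

For $k\in\Z^g$, the pair $(z'+\tau'k,\tau')$ defines the same point of $\A$ as $(z',\tau')$. By what has just been proved, the quotient $\theta(z'+\tau'k,\tau')/\theta(z',\tau')$ is fast. Taking its logarithm and using \eqref{quasi}, we see that $k\tr\tau'k+2k\tr z'$ is fast for every $k$. Hence so are the entries of $z'$ and $\tau'$, and those of $z$ and $\tau$.
\end{proof}

\section{The reduction of the integral}\label{sec-reduction}

It remains to express $I(t)$ through theta functions. This follows Riemann's classical construction; see \cite[Chapter II]{tata1}.

\begin{proof}[Proof of Theorem \ref{main}]
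We may replace $T$ by an \'etale neighborhood of $t^0$, because the $t_k$ remain local coordinates. Points of the curve are described by local coordinates defined over $\Qb$. We will need auxiliary points that avoid a finite subset of the fiber over $t^0$. The level sets of a rational function on $\mathcal C$ provide them as sections over $\Qb$, after a further \'etale base change. The path of integration can be deformed to avoid them.

Assume first that the genus $g$ is positive. We may suppose that the Jacobian has a level $8$ structure, so that it is pulled back from $\A$. A compatible symplectic basis of homology determines the normalized holomorphic differentials $du=(du_1,\dots,du_g)$ and the period matrix $\tau(t)$.

Choose distinct points $r_1,\dots,r_{g-1}$, away from the path and the poles, such that the divisor $p+r_1+\dots+r_{g-1}$ is nonspecial for every pole $p$ of $\omega$. Let $\Delta$ be Riemann's divisor class; $2\Delta$ is the canonical class. Let $\xi(t)\in\C^g$ be a holomorphic lift of the class $\Delta-r_1-\dots-r_{g-1}$, and put
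\[
\Psi(x,y)=\theta\Bigl(\xi+\int_y^xdu,\;\tau\Bigr).
\]
The Abel--Jacobi map is algebraic. Hence, by Theorem \ref{theta}, each branch of $\int_y^xdu$ and of $\Psi(x,y)$ is a fast function of $(t,x,y)$.

By Riemann's vanishing theorem, if $y$ is near a pole, then the zeros of $x\mapsto\Psi(x,y)$ form the divisor $y+r_1+\dots+r_{g-1}$. Define
\[
\eta(x)=\sum_p\Res_{y=p}\;\omega(y)\,d_x\log\Psi(x,y),
\]
where the sum is over the poles of $\omega$. When $x$ goes around a cycle, $d_x\log\Psi$ changes by a holomorphic differential that does not depend on $y$. Its principal part at $x=r_k$ does not depend on $y$ either. The residues of $\omega$ add up to zero, so $\eta$ is single-valued and has no pole at the $r_k$. Near $x=y=p$ we have $d_x\log\Psi=dx/(x-y)$ plus a holomorphic term. So $\eta$ and $\omega$ have the same principal part at $p$. Therefore
\begin{equation}\label{decomp}
\omega=\eta+\sum_{k=1}^gh_k(t)\,du_k.
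\end{equation}

A residue at $y=p$ is a finite combination of derivatives with respect to $y$. Its coefficients come from the Laurent expansion of $\omega$, and are algebraic and holomorphic in $t$. By Proposition \ref{closure}, the functions $\eta/dx$ and $du_k/dx$ are fast away from the poles and the $r_k$. Evaluate \eqref{decomp} at $g$ such points, chosen so that the matrix of the $du_k/dx$ is invertible. Cramer's rule shows that the $h_k$ are fast.

Finally, integration of \eqref{decomp} gives
\[
I(t)=\sum_p\Res_{y=p}\;\omega(y)\Bigl[\log\Psi(x,y)\Bigr]_{x=P_0}^{x=P_1}+\sum_{k=1}^gh_k\int_{P_0}^{P_1}du_k.
\]
The logarithm is continued along the path, on which $\Psi$ does not vanish. Every term is fast by Proposition \ref{closure}.

In genus $0$, choose a coordinate on $\mathbb P^1$ that is finite on the path and at the poles. The same argument applies with $\Psi(x,y)=x-y$ and without the terms $h_k\,du_k$.
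\end{proof}

\section{Examples}\label{sec-examples}

The first three examples, together with Proposition \ref{closure}(4), prove Corollary \ref{cor}.

\begin{Example}
The elliptic integrals of all three kinds, complete or incomplete, are fast functions of the modulus, the parameter and the algebraic upper limit, as long as the branch points, the poles and the upper limit remain distinct. In particular $K(k)$ and $E(k)$ are fast for $0<k<1$. By \eqref{gauss}, so is $\AGM(1,x)$ for $0<x<1$. Here the modulus is an input, so a table of constants prepared in advance could not contain the square roots of the classical iteration.
\end{Example}

\begin{Example}
Let $r=p/m$ with $p,m$ positive integers. Each beta integral $B(r,kr)$ is a convergent integral of an algebraic function with algebraic data, and
\[
\Gamma(r)^m=(p-1)!\,\prod_{k=1}^{m-1}B(r,kr).
\]
Hence $\Gamma(r)$ is fast.
\end{Example}

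\begin{Example}
For $g=1$ the point $[0,\ii]$ is defined over $\Qb$, since its curve has complex multiplication. By Theorem \ref{theta} and \eqref{quasi}, the number $e^\pi=\theta(\ii,\ii)/\theta(0,\ii)$ is fast.
\end{Example}

\begin{Example}
Let $A$ and $B$ be polynomials with $\deg B\le\deg A-2$. Then $\int_0^\infty B(x)\,dx/A(x)$ is a fast function of their coefficients, near any point at which $A$ has a nonzero leading coefficient and simple zeros outside $[0,\infty)$. No parity is assumed. The analogous statement holds on $\R$, and there the program supplies the factor $\pi$ as well.
\end{Example}

\begin{Example}
The exponential is not covered by Theorem \ref{main}, but it can be computed in $O(\log^2N/\log\log N)$ steps. Since $e^x=(e^{x/k})^k$, we may assume $|x|\le1/8$. Let $n=\lceil\log_2N\rceil$, and run the program of Proposition \ref{pi} once, with $L=2^{n+2}$. Put $\varepsilon=2^{-L/2}$, and let $T_n$ be the Taylor polynomial of $e^x$ of degree $n$. Starting from $y_0=1$, iterate
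\[
y_{k+1}=y_k\,T_n(\tilde\delta_k),
\]
where $\tilde\delta_k$ is the computed value of $\delta_k=x-\log y_k$. Each round costs $O(n)$ steps, and
\[
|\delta_{k+1}|\le(|\delta_k|+\varepsilon)^{n+1}+\varepsilon.
\]
Thus $|y_k-1|\le1/2$ throughout, and $|\delta_k|\le2\varepsilon$ after $O(n/\log n)$ rounds. By composition, the same bound holds locally for every function built from algebraic functions, exponentials and logarithms.
\end{Example}

\section{Conclusions}\label{sec-conclusions}

The number $\pi$, the arithmetic-geometric mean and the integrals of algebraic functions of one variable can be computed to $N$ digits with $O(\log N\log\log N)$ arithmetic operations. The bound counts operations on exact numbers, and it does not improve the known bit complexity. The programs are generated by explicit recursions, but they are not the iterates of a single map, as the transformations in \cite{mm} are. We do not know whether the factor $\log\log N$ can be removed, or whether the exponential is fast.

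\end{document}
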